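\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\eop}{\quad$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cone}{{\cal C}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Non-induced irreducible representations of the\\
Bondi--Metzner--Sachs group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the exhaustivity problem for the Bondi--Metzner--Sachs group, which
asks whether every irreducible unitary representation is induced from the
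little group of a supermomentum. For smooth supertranslations the answer is
negative. All massive irreducible representations are induced, but there is a
continuum of massless ones, of positive energy, which are not. For
supertranslations of Sobolev class $H^s$ or H\"older class $C^s$ the inducing
construction is exhaustive, and the group is of type~I, precisely when $s<1$.
This holds in every spacetime dimension $\geq3$. In four dimensions we also
exhibit two induced representations whose tensor product is irreducible and
not induced.
\end{abstract}

\section{Introduction}

Since the work of Wigner \cite{Wig}, elementary particles have been described
by irreducible unitary representations of the Poincar\'e group. Each of these
is induced from the little group of a momentum. Mackey \cite{Mac} explained
this by the regularity of the Lorentz orbits: every ergodic measure on momentum
space is carried by one orbit. For a general semidirect product there can also
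be {\sl strictly ergodic} measures, for which all orbits are null sets, and
then the induced representations do not form a complete list.

In an asymptotically flat spacetime the Poincar\'e group is replaced by the
Bondi--Metzner--Sachs (BMS) group \cite{BBM}, \cite{Sachs}. It is the
semidirect product of the Lorentz group with the {\sl supertranslations}, which
are functions on the celestial sphere. McCarthy began the analogue of Wigner's
classification, first for square integrable supertranslations (the `Hilbert
topology') \cite{McC1} and then for smooth ones (the `nuclear topology')
\cite{McC2}. In the smooth case he showed that an irreducible representation is
either induced or associated with a strictly ergodic measure on the space of
supermomenta.

Whether the second possibility occurs is known as the {\sl exhaustivity
problem}. Piard \cite{Piard} proved that induction is exhaustive in the Hilbert
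topology, and Melas \cite{Mel} extended this to other dimensions. For the
nuclear topology, and for the other topologies in use, the problem is posed as
open in \cite[sections 1 and 5.5]{Mel}. The recent lecture notes
\cite[section 5.2]{BHMP} name Piard's theorem as the state of the art; see also
\cite[section 4.2]{BH}.

The question has gained interest since the BMS group was recognised as a
symmetry of gravitational scattering \cite{Str}. Bekaert, Donnay and Herfray
\cite{BDH}, \cite{BH} propose McCarthy's representations as asymptotic particle
states. They need distributional supermomenta, and hence work with smooth
supertranslations. Prabhu and Satishchandran \cite{PS} point out that it is not
known whether the representations occurring in scattering theory decompose into
those of McCarthy.

In the present paper we show that the inducing construction is not exhaustive
in the nuclear topology, and we determine where it breaks down. In terms of
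momentum, every massive irreducible representation is induced, whereas in four
or more dimensions every other Lorentz orbit of momenta carries a continuum of
non-induced ones. In terms of topology, the dividing line lies at one
derivative. Induction is exhaustive for supertranslations of Sobolev or
H\"older class $s<1$, and it fails for $s\geq1$, the endpoint included. Piard's
topology is the case $s=0$. Finally, the non-induced representations cannot be
avoided by agreeing to start from induced ones, because they arise from these
as tensor products.

Several classical ideas enter the proofs. Gaussian averaging is used as in the
theorems of Minlos and Sazonov, see \cite{GV}. The relation between recurrent
orbits and strictly ergodic measures goes back to Glimm \cite{Gl} and Effros
\cite{Ef}. Embedding a shift in a linear action by summing translates of one
vector is a familiar device in linear dynamics \cite{BM}, and the link between
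tensor products and double cosets is due to Mackey \cite{Mac0}. We also mention
the Lorentz invariant Gaussian measure on memories which was studied, for
another purpose, by Prabhu, Satishchandran and Wald \cite{PSW}. We have not
seen it connected with the exhaustivity problem, but by the general theory of
Gaussian actions such a measure on supermomenta is strictly ergodic too. In
four dimensions its covariance involves two derivatives of a supertranslation.
The measures which we construct in order to reach one derivative are of a
different kind, and come from renewal processes with very heavy tails.

\medskip
The paper is arranged in the following way. Section \ref{s2} describes the
group and its topologies, and section \ref{s3} recalls how representations are
related to measures on supermomenta. In section \ref{s4} we prove the positive
results (Theorem \ref{thm:pos}). The non-induced representations are
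constructed in section \ref{s5} (Theorem \ref{thm:neg}), which ends with the
sharp threshold (Theorem \ref{thm:main}). Section \ref{s6} contains the tensor
product example (Theorem \ref{thm:tensor}). The standard results which we quote
are stated in an appendix.

\section{The structure of the BMS group}\label{s2}

Fix $d\geq1$. Let $\R^{d+2}$ carry the Minkowski product of signature
$(+,-,\ldots,-)$, and let $\Cone$ be the set of null vectors $q$ with $q^0>0$.
Let $G$ be the connected spin group which doubly covers the proper
orthochronous Lorentz group, and let $K\subset G$ be the inverse image of
$SO(d+1)$. The physical case is $d=2$, where $G=SL(2,\CC)$.

\begin{defn}
A supertranslation is a smooth real function $\al$ on $\Cone$ which is
homogeneous of degree one. On the space $A$ of supertranslations $G$ acts by
$(g\al)(q)=\al(g^{-1}q)$. The BMS group is $B=A\rtimes G$.
\end{defn}

For $d=1$ this is the group $B(2,1)$ of \cite{Mel}. Restriction to $q^0=1$
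identifies $A$ with $C^\infty(S^d)$, and $A$ has the nuclear topology of this
space unless stated otherwise. The linear functions in $A$ are the
translations.

The elements $P$ of the dual $A'$ are called {\sl supermomenta}. They are
distributions on $S^d$, and $\pair{gP}{\al}=\pair{P}{g^{-1}\al}$. The
stabiliser $G_P$ is the {\sl little group} of $P$. The {\sl momentum} of $P$ is
the vector $p$ such that $\pair{P}{\al}=\al(p)$ for all linear $\al$; it
depends equivariantly on $P$. For example, evaluation at $q\in\Cone$ is a
supermomentum $\delta_q$ of momentum $q$, and $g\delta_q=\delta_{gq}$.

We will use the stereographic parametrisation
\begin{equation}
q(z)=\Bigl(\frac{1+|z|^2}{2},\,z,\,\frac{1-|z|^2}{2}\Bigr)\quad(z\in\R^d),
\qquad q_\infty=\Bigl(\frac12,\,0,\,-\frac12\Bigr),
\end{equation}
which identifies $S^d$ with $\R^d\cup\{\infty\}$ and satisfies
\begin{equation}\label{eq:products}
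q(z)\cdot q(w)=\tfrac12|z-w|^2,\qquad q(z)\cdot q_\infty=\tfrac12 .
\end{equation}
We write $e_i$ both for a standard basis vector of $\R^d$ and for $(0,e_i,0)$.
There are one-parameter subgroups $a_t$ and $u_b$ of $G$ with
\begin{equation}
a_t\,q(z)=e^{-t}q(e^tz),\qquad u_b\,q(z)=q(z+be_1).
\end{equation}
The $u_b$ fix $q_\infty,e_2,\ldots,e_d$. Every element of $G$ has the form
$ka_tk'$ with $k,k'\in K$ and $t\geq0$.

The invariant measures on $S^d$ and $K$ are given total mass one. Let
${\cal H}_\ell$ be the space of real spherical harmonics of degree $\ell$, with
orthonormal basis $Y_{\ell i}$. On it $1-\Delta$ has the eigenvalue
$\lambda_\ell=1+\ell(\ell+d-1)$. For $s\in\R$ and $2\leq r<\infty$ put
\begin{equation}
\|\al\|_{s,r}=\|(1-\Delta)^{s/2}\al\|_{L^r(S^d)} .
\end{equation}
For $r=2$ this is the norm of the Sobolev space $H^s$. The dual of $H^s$ is
\begin{equation}
H^{-s}=\Bigl\{P\in A'\;\Big|\;
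\sum_{\ell,i}\lambda_\ell^{-s}\pair{P}{Y_{\ell i}}^2<\infty\Bigr\},
\end{equation}
and $A'=\bigcup_{n\geq1}H^{-n}$. An element of $G$ acts on $C^\infty(S^d)$ by a
diffeomorphism and a smooth positive multiplier, so it is bounded on all these
spaces. The action of $K$ on $H^{-s}$ is isometric and strongly continuous.

We give $A'$ the $\sigma$-algebra generated by the functions
$\pair{\cdot}{\al}$. The coefficients $\pair{P}{Y_{\ell i}}$ identify $A'$ with
a Borel subset of $\R^{\mathbb N}$, so it is a standard Borel space. The action
of $G$ is Borel, and each $H^{-s}$ is an invariant Borel set whose open subsets
are Borel in $A'$.

By a {\sl norm of order $s$} we mean one of the norms $\|\cdot\|_{s,r}$ or, for
$s\geq0$, the H\"older norm of $C^s(S^d)$. If $\bar A$ is the completion of $A$
in such a norm, then $\bar A\rtimes G$ is the BMS group in the corresponding
topology.

\section{Irreducible representations}\label{s3}

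All representations will be unitary and strongly continuous, on separable
Hilbert spaces. As $B$ is separable, the last condition is automatic for
irreducible ones. A group is {\sl of type I} if each of its factor
representations is a multiple of an irreducible one.

We call a representation $U$ of $B$ {\sl continuous for a norm} on $A$ if
$U(\al)\to1$ strongly as $\|\al\|\to0$. In that case $U(\al_i)$ and $U(-\al_i)$
converge strongly for every Cauchy sequence $\al_i$. Restriction is therefore a
bijection from the representations of $\bar A\rtimes G$ onto the
representations of $B$ which are continuous for the norm, and it preserves
intertwining operators. This allows us to discuss all topologies in terms
of~$B$.

By Theorem \ref{A:minlos}, a representation $U$ of $B$ determines a
projection-valued measure $E$ on $A'$ with
\begin{equation}
U(\al)=\int_{A'}e^{i\pair{P}{\al}}\,dE(P),\qquad
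U(g)E(Y)U(g)^{-1}=E(gY).
\end{equation}
We say that $U$ is {\sl carried by} $Y$ if $E(Y)=1$. If the Borel set $Y$ is
$G$-invariant then $E(Y)$ lies in the centre of $U(B)''$. So a factor
representation is carried either by $Y$ or by its complement.

\begin{defn}
Let $P\in A'$ and let $\tau$ be a representation of $G_P$. Realise the
representation of $G$ unitarily induced by $\tau$ on right covariant functions
$\phi$ on $G$, and let $\al\in A$ act by
$\phi(g)\mapsto e^{i\pair{gP}{\al}}\phi(g)$. The resulting representation of
$B$ is denoted by $\Ind(P,\tau)$. A representation is called induced if it is
equivalent to some $\Ind(P,\tau)$.
\end{defn}

We keep this definition for $\bar A\rtimes G$, so $P$ may be any distribution.
This is necessary: the massless representation $\Ind(\delta_q,1)$ is continuous
for the $L^2$-norm, although $\delta_q$ is not. Mackey's imprimitivity theorem,
applied to $E$, gives the following criterion.

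\begin{thm}\label{thm:mackey} {\rm(\cite{Mac}, \cite{McC2})}
A representation of $B$ is carried by the orbit $GP$ if and only if it is
equivalent to $\Ind(P,\tau)$ for some $\tau$. The commutant of $\Ind(P,\tau)$
is isomorphic to that of $\tau$.
\end{thm}

A probability measure $\mu$ on $A'$ which is quasi-invariant under $G$ is
called {\sl ergodic} if every invariant Borel set has measure $0$ or $1$. It
gives an irreducible representation by the following well-known construction.

\begin{prop}\label{prop:Umu}
Let $\mu$ be quasi-invariant and ergodic. Then
\begin{equation}
(U_\mu(\al)\xi)(P)=e^{i\pair{P}{\al}}\xi(P),\qquad
(U_\mu(g)\xi)(P)=\Bigl(\frac{d(g_*\mu)}{d\mu}(P)\Bigr)^{1/2}\xi(g^{-1}P)
\end{equation}
defines an irreducible representation of $B$ on $L^2(\mu)$. If all orbits are
$\mu$-null then $U_\mu$ is not induced.
\end{prop}
\Proof
Continuity on $A$ follows from dominated convergence, and on $G$ from Theorem
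\ref{A:inv}. Here $E(Y)$ is multiplication by the indicator function of $Y$, so
$U_\mu(A)''$ is the maximal abelian algebra $L^\infty(\mu)$. An operator
commuting with $U_\mu(B)$ is therefore multiplication by an essentially
invariant function. This function is constant, by Theorem \ref{A:inv} and
ergodicity. The last statement follows from Theorem \ref{thm:mackey}.\eop

\section{Exhaustivity below one derivative}\label{s4}

Put
\begin{equation}
\kappa=\frac d2+1 .
\end{equation}
This is the Sobolev index at which the dilations $a_t$ preserve the leading
part of the norm. We first show that continuity for a norm of order less than
one confines $E$ to $H^{-\kappa}$. We then show that an orbit in $H^{-\kappa}$
can only accumulate at multiples of delta functions.

\begin{lem}\label{lem:gauss}
If $U$ is continuous for $\|\cdot\|_{s,r}$, then $U$ is carried by
$H^{-\sigma}$ for every $\sigma>s+d/2$.
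\end{lem}
\Proof
Take independent standard Gaussian variables $\zeta_{\ell i}$ and put
\[
\al_{NN'}=\sum_{N<\ell\leq N'}\sum_i
\lambda_\ell^{-\sigma/2}\,\zeta_{\ell i}\,Y_{\ell i}.
\]
We have $\sum_iY_{\ell i}(x)^2=\dim{\cal H}_\ell=O(\ell^{d-1})$ at every point
$x$. Hence $((1-\Delta)^{s/2}\al_{NN'})(x)$ is a centred Gaussian variable of
variance at most $\sum_{\ell>N}\lambda_\ell^{s-\sigma}\dim{\cal H}_\ell$. This
is the tail of a convergent series, so $\EE\|\al_{NN'}\|_{s,r}^r\to0$ as
$N\to\infty$, uniformly in $N'$.

Let $\xi$ be a unit vector and put $\mu_\xi(Y)=\|E(Y)\xi\|^2$. By Fubini's
theorem
\[
\EE\,(\xi,U(\al_{NN'})\xi)=\int_{A'}\exp\Bigl(-\frac12\sum_{N<\ell\leq N'}
\sum_i\lambda_\ell^{-\sigma}\pair{P}{Y_{\ell i}}^2\Bigr)\,d\mu_\xi(P).
\]
Let $N'\to\infty$ and then $N\to\infty$. The left hand side tends to $1$ by the
continuity of $U$, and the right hand side tends to
$\mu_\xi(H^{-\sigma})$.\eop

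Let ${\cal D}=\{0\}\cup\{\pm\delta_q\mid q\in\Cone\}$. This set consists of
three orbits.

\begin{lem}\label{lem:proper}
Let $P\in H^{-\kappa}$, and let $g_i$ be a sequence tending to infinity in $G$.
If $g_iP\to P'$ in $H^{-\kappa}$, then $P'\in{\cal D}$.
\end{lem}
\Proof
Write $g_i=k_ia_{t_i}k_i'$ with $t_i\to+\infty$. After passing to a subsequence
we have $k_i\to k$ and $k_i'\to k'$. Then $k_i'P\to k'P$ and
$a_{t_i}k_i'P\to k^{-1}P'$ in norm.

Let $\al\in A$ vanish near $\infty$, so that $f(z)=\al(q(z))$ has compact
support. The function corresponding to $a_t^{-1}\al$ is
$f_t(z)=e^{-t}f(e^tz)$. For $t\geq0$ these functions are supported in a fixed
ball, where the Sobolev norms of $S^d$ and of $\R^d$ are equivalent. Since
$2\kappa=d+2$,
\[
\|f_t\|^2_{H^\kappa(\R^d)}
=e^{-(d+2)t}\int(1+e^{2t}|\eta|^2)^\kappa\,|\hat f(\eta)|^2\,d\eta
\leq\|f\|^2_{H^\kappa(\R^d)} .
\]
Also $f_t\to0$ uniformly. Thus $a_t^{-1}\al$ is bounded in $H^\kappa$ and tends
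weakly to zero, and
\[
\pair{k^{-1}P'}{\al}=\lim_i\,\pair{k_i'P}{a_{t_i}^{-1}\al}=0 .
\]
So the support of $P'$ contains at most one point. In a chart around that point
the Fourier transform of $P'$ is a polynomial. A nonzero polynomial of degree
$j$ is square integrable against $(1+|\eta|^2)^{-\kappa}$ only if
$2j+d<2\kappa$, that is, if $j=0$. Hence $P'\in{\cal D}$.\eop

\begin{lem}\label{lem:closed}
Let $Y$ be an invariant Borel subset of some $H^{-\sigma}$, and suppose that
every orbit in $Y$ is closed in $Y$ for the norm topology. Then a factor
representation carried by $Y$ is carried by one orbit.
\end{lem}
\Proof
Let $O_1,O_2,\ldots$ be a base for the topology of $Y$. Each $GO_i$ is open in
$Y$ and invariant, so the representation is carried by $GO_i$ or by
$Y\setminus GO_i$. It is then carried by the intersection of these countably
many carrying sets. Given two different closed orbits, some $GO_i$ contains the
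first and misses the second. So the intersection is a single orbit.\eop

Together these lemmas give the positive half of our result.

\begin{thm}\label{thm:pos}
Let $U$ be a factor representation of $B$, for instance an irreducible one.
Each of the following conditions implies that $U$ is a multiple of an
irreducible induced representation:
\begin{enumerate}
\item[(i)] $U$ is carried by the supermomenta of timelike momentum;
\item[(ii)] $U$ is carried by $H^{-\kappa}$;
\item[(iii)] $U$ is continuous for a norm of order $s<1$;
\item[(iv)] for every $\al\geq0$ the self-adjoint generator of
$t\mapsto U(t\al)$ is nonnegative.
\end{enumerate}
\end{thm}
\Proof
By Theorem \ref{thm:mackey} it is enough to show that $U$ is carried by one
orbit whose little group is of type~I.

(i) $U$ is carried by some $H^{-n}$. Let $Y$ be the set of $P\in H^{-n}$ of
timelike momentum. For timelike $p$ the map $g\mapsto gp$ is proper. So if
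$g_iP\to P'$ in $Y$, a subsequence of $g_i$ converges to some $g$, and $P'=gP$.
Thus the orbits are closed and the little groups are compact. Now apply Lemma
\ref{lem:closed}.

(ii) $U$ is carried by one of the three orbits in ${\cal D}$, or by
$Y=H^{-\kappa}\setminus{\cal D}$. In the first case the little group is $G$ or
a double cover of the Euclidean motion group of $\R^d$, and these are of
type~I. In the second case Lemma \ref{lem:proper} shows that $g_i$ has a
convergent subsequence whenever $g_iP\to P'$ in $Y$. We conclude as in (i).

(iii) For $\|\cdot\|_{s,r}$, apply Lemma \ref{lem:gauss} with $\sigma=\kappa$
and use (ii). For the H\"older norm choose $s'<1$ and $r$ such that
$s'-d/r>s$. By the Sobolev embedding theorem $U$ is then continuous for
$\|\cdot\|_{s',r}$.

(iv) $U$ is carried by $\{P\mid\pair{P}{\al}\geq0\}$ for each $\al\geq0$. Using
a countable dense set of such $\al$, we see that $U$ is carried by the positive
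measures on $S^d$. These belong to $H^{-\kappa}$ because $\kappa>d/2$.\eop

For $d=2$ the space in (ii) is $H^{-2}$. It contains every supermomentum which
is the sum of a finite energy flux and of second derivatives of a square
integrable memory tensor. Square integrability of the memory is the condition
imposed in \cite{PS}.

\section{Non-induced representations}\label{s5}

The construction has several steps, so we begin with a sketch. We take a
combination of four delta functions with zero momentum, and add up its
translates under $u_n$, where $n$ runs through a random subset $S$ of $\Z$. In
the first step we show that two such sums lie in the same Lorentz orbit only if
the subsets are translates of each other. If the gaps of $S$ are independent
and identically distributed, this yields a strictly ergodic measure.

The second step concerns continuity. The translate by $u_n$ mainly affects
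spherical harmonics of degree about $n^2$. After an average over rotations it
costs exactly one derivative there. We therefore need $S$ to have, in mean
square, a bounded number of points in each dyadic interval, and this determines
our choice of the law of the gaps. Below, $C$ denotes constants which depend
only on $d$ and on the parameters $p$ and $\gamma$.

\subsection{A family of supermomenta}

For $x\in\R$ write $q(x)$ instead of $q(xe_1)$, and put
\begin{equation}
Q_n=-\delta_{q(n)}+3\delta_{q(n+1)}-3\delta_{q(n+2)}+\delta_{q(n+3)},
\qquad n\in\Z .
\end{equation}
Then $u_bQ_n=Q_{n+b}$ for $b\in\Z$. The momentum of $Q_n$ is zero, because
$q(x)$ is quadratic in $x$.

Given $\al\in A$, put $f(x)=\al(q(x))$ and
$F(\theta)=\al(1,e_1\sin\theta,\cos\theta)$. With $x=\tan(\theta/2)$ we have
$f=\frac12(1+x^2)F$ and $d\theta/dx=2/(1+x^2)=1+\cos\theta$. Successive
differentiation gives
\[
f'=F'+xF,\qquad f''=(1+\cos\theta)F''+F'\sin\theta+F,\qquad
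f'''=\frac{4(F'''+F')}{(1+x^2)^2},
\]
where $f$ is differentiated with respect to $x$ and $F$ with respect to
$\theta$. Since $\pair{Q_n}{\al}$ is a third difference of $f$, we obtain
\begin{equation}\label{eq:third}
\pair{Q_n}{\al}=\int_{[0,1]^3}\frac{4\,(F'''+F')(\theta)}{(1+x^2)^2}
\bigg|_{x=n+t_1+t_2+t_3}dt_1\,dt_2\,dt_3 .
\end{equation}
In particular $|\pair{Q_n}{\al}|\leq C(1+|n|)^{-4}\|\al\|_{C^3}$. So the sum of
the $Q_n$ over any subset of $\Z$ is a supermomentum.

Next fix a vector $p$ in the span of $q_\infty,e_2,\ldots,e_d$. This span meets
the zero orbit and both null orbits, and for $d\geq2$ it meets every spacelike
orbit as well. The vector $p$ is tangent to $\Cone$ at $q_\infty$. Let
$\pair{D_p}{\al}$ be the derivative of $\al$ at $q_\infty$ in the direction
$p$. Then $D_p$ is supported at $\infty$, has momentum $p$, and is fixed by
every element of $G$ which fixes $q_\infty$ and $p$. In particular it is fixed
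by the $u_b$.

Let $\Omega$ be the set of non-periodic sequences $\om=(\om_i)_{i\in\Z}$ with
$\om_i\in\{2^j\mid j\geq3\}$, and let $(T\om)_i=\om_{i+1}$. Define integers
$n_i=n_i(\om)$ by $n_0=0$ and $n_{i+1}-n_i=\om_i$, and put
\begin{equation}
S(\om)=\{n_i\mid i\in\Z\},\qquad P_\om=D_p+\sum_{n\in S(\om)}Q_n .
\end{equation}
The map $\om\mapsto P_\om$ is Borel, and each $P_\om$ has momentum $p$. From
$S(T^i\om)=S(\om)-n_i$ we get
\begin{equation}\label{eq:shift}
P_{T^i\om}=u_{-n_i}P_\om .
\end{equation}

Let $M$ be the subgroup of $G$ fixing $p$ and all $q(x)$, $x\in\R$. It fixes
$q_\infty$, hence also the timelike vector $q(0)+q_\infty$, and so it is
compact. It acts trivially on the span of the $q(x)$, while $u_b$ acts
trivially on the orthogonal complement. The commutator of $u_b$ with an element
of $M$ therefore lies in the kernel of the double covering, and by continuity
in $b$ it is trivial. Thus $M$ commutes with all $u_b$.

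\begin{lem}\label{lem:orbits}
The supermomenta $P_\om$ and $P_{\om'}$ lie in the same $G$-orbit if and only
if $\om'=T^i\om$ for some $i\in\Z$. The little group of every $P_\om$ is $M$.
\end{lem}
\Proof
The `if' part is Eq.~(\ref{eq:shift}), and $M$ clearly fixes $P_\om$. Suppose
that $gP_\om=P_{\om'}$. The support of $P_\om$ consists of $\infty$ and of the
blocks $\{n,n+1,n+2,n+3\}$, $n\in S(\om)$, on the line $\R e_1$. Different
blocks are at distance at least $5$. The only accumulation point of the support
is $\infty$, so $gq_\infty=\rho\,q_\infty$ for some $\rho>0$. By
Eq.~(\ref{eq:products}) we have $gq(z)=\rho^{-1}q(z')$, where the map
$z\mapsto z'$ multiplies distances by $\rho$.

The least distance between finite points of the support is $1$ for both $\om$
and $\om'$, so $\rho=1$. Hence $gq(x)=q(\pm x+b)$ for some $b$, and $g$ maps
blocks to blocks, preserving the coefficients of the $\delta_{q(x)}$. Every
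block has the coefficients $-1,3,-3,1$ from left to right. This excludes the
minus sign, and therefore $S(\om')=S(\om)+b$. Since $0\in S(\om')$ we have
$b=-n_i$ for some $i$, and $\om'=T^i\om$.

If $\om'=\om$ then $i=0$, because $\om$ is not periodic. So $g$ fixes all
$q(x)$. It also fixes the momentum $p$, and thus $g\in M$.\eop

\subsection{The measure on the gaps}

Fix $1<\gamma\leq\frac32$. Let $\nu=\nu_\gamma$ be the probability measure for
which the $\om_i$ are independent, with
\begin{equation}
\nu(\om_i=2^j)=c_\gamma\,j^{-\gamma},\qquad j\geq3,
\end{equation}
where $c_\gamma$ is the normalising constant. This measure has no atoms, so it
is carried by $\Omega$. It is invariant and ergodic under $T$. For $j\geq0$ let
$N_j(\om)$ be the number of $n\in S(\om)$ with $2^j\leq|n|<2^{j+1}$.

\begin{lem}\label{lem:moment}
$\EE\,N_j^2\leq C$ for all $j\geq0$.
\end{lem}
\Proof
We have $N_j=0$ for $j<3$, so let $j\geq3$. By symmetry it suffices to treat
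the number $N_j^+$ of positive $n$. Call a gap $\om_i$ {\sl short} if
$\om_i\leq2^j$, and {\sl long} otherwise. The probability $\epsilon$ that a gap
is long satisfies $\epsilon^{-1}\leq Cj^{\gamma-1}$. The mean of a gap, given
that it is short, is at most
$C\sum_{i=3}^j2^i\,i^{-\gamma}\leq C\,2^jj^{-\gamma}$.

Let $\tau\geq0$ be the first index for which $\om_\tau$ is long. A long gap is
at least $2^{j+1}$, so only $n_1,\ldots,n_\tau$ can contribute to $N_j^+$, and
none of them does unless $n_\tau\geq2^j$. Hence
\[
(N_j^+)^2\leq\tau^2\,2^{-j}n_\tau .
\]
Given $\tau$, the number $n_\tau$ is a sum of $\tau$ gaps, each conditioned to
be short. Moreover $\nu(\tau\geq m)=(1-\epsilon)^m\leq e^{-\epsilon m}$, so
$\EE\,\tau^3\leq6\epsilon^{-3}$. It follows that
\[
\EE\,(N_j^+)^2\leq Cj^{-\gamma}\,\EE\,\tau^3\leq Cj^{2\gamma-3},
\]
which is bounded because $\gamma\leq\frac32$.\eop

The next estimate completes the second step.

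\begin{prop}\label{prop:H1}
For all $\al\in A$,
\begin{equation}\label{eq:H1}
\int_\Omega\int_K\pair{kP_\om}{\al}^2\,dk\,d\nu(\om)\leq C\,\|\al\|_{H^1}^2 .
\end{equation}
\end{prop}
\Proof
Let $\al_\ell$ be the component of $\al$ in ${\cal H}_\ell$. For fixed $P$ the
functions $k\mapsto\pair{kP}{\al_\ell}$ are matrix coefficients of mutually
disjoint representations of $K$, so they are orthogonal in $L^2(K)$. We may
therefore assume that $\al\in{\cal H}_\ell$ and $\|\al\|_{L^2}=1$. We must then
bound the norm of $\pair{kP_\om}{\al}$ in $L^2(K\times\Omega)$ by $C(1+\ell)$.

The term $\pair{kD_p}{\al}$ is bounded by the value of $C(|\al|+|\nabla\al|)$
at the point $k\infty$ of the sphere, so its norm is at most $C(1+\ell)$. It
remains to treat the functions $h_n(k)=\pair{kQ_n}{\al}$. They vanish for
$\ell=0$, so let $\ell\geq1$.

The function $k\mapsto\al(kq(x))$ has norm $\frac12(1+x^2)$ in $L^2(K)$. Hence
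$\|h_n\|\leq C(1+|n|)^2$. For a second bound let $F(\theta)\in L^2(K)$ be the
function
\[
k\mapsto\al\bigl(k\,(1,e_1\sin\theta,\cos\theta)\bigr).
\]
A harmonic of degree $\ell$ restricts to a trigonometric polynomial of degree
at most $\ell$ on each great circle, so
$F(\theta)=\sum_{|m|\leq\ell}e^{im\theta}v_m$ with $v_m\in L^2(K)$. On the
other hand, $F(\theta)$ is the right translate of the unit vector $F(0)$ under
a one-parameter subgroup of $K$. The $v_m$ belong to different eigenspaces of
this unitary group, so they are orthogonal. Therefore
$\|F'''(\theta)+F'(\theta)\|\leq\ell^3$. Applying Eq.~(\ref{eq:third}) to
$k^{-1}\al$, we find $\|h_n\|\leq C\ell^3(1+|n|)^{-4}$. Thus $\|h_0\|\leq C$,
and
\[
\|h_n\|\leq C\min(4^j,\,\ell^3\,16^{-j})\qquad\mbox{if }2^j\leq|n|<2^{j+1}.
\]
Now use the triangle inequality, first in $L^2(K)$ and then in $L^2(\Omega)$.
With Lemma \ref{lem:moment} this gives
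\[
\Bigl\|\sum_{n\in S(\om)}h_n\Bigr\|_{L^2(K\times\Omega)}
\leq C+C\sum_{j\geq0}(\EE\,N_j^2)^{1/2}\min(4^j,\,\ell^3\,16^{-j})\leq C\ell .
\]
For the last inequality split the sum into the two geometric series with
$4^j\leq\ell$ and $4^j>\ell$.\eop

\subsection{The representations}

Choose a probability measure $\pi$ on $G$ which is equivalent to Haar measure.
Let $\mu_\gamma$ be the image of $\pi\times dk\times\nu_\gamma$ under the map
\begin{equation}\label{eq:mu}
G\times K\times\Omega\to A',\qquad(g,k,\om)\mapsto gkP_\om .
\end{equation}
A Borel set $Y$ is $\mu_\gamma$-null exactly when $\{(g,\om)\mid gP_\om\in Y\}$
is null for the product of Haar measure and $\nu_\gamma$. So $\mu_\gamma$ is
quasi-invariant.

\begin{thm}\label{thm:neg}
Let $p$ be in the span of $q_\infty,e_2,\ldots,e_d$. The representations
$U_{\mu_\gamma}$, $1<\gamma\leq\frac32$, are irreducible, mutually inequivalent
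and not induced. They are continuous for the $H^1$-norm. They are carried by
the supermomenta with momentum in the orbit $Gp$, and by $H^{-\sigma}$ for
every $\sigma>\kappa$. In particular, for $p=q_\infty$ they are massless and of
positive energy.
\end{thm}
\Proof
If $Y$ is an invariant Borel set then
$\mu_\gamma(Y)=\nu_\gamma\{\om\mid P_\om\in Y\}$. By Eq.~(\ref{eq:shift}) the
latter set is $T$-invariant, so its measure is $0$ or $1$. If $Y$ is one orbit
then this set is countable by Lemma \ref{lem:orbits}, so its measure is $0$. By
Proposition \ref{prop:Umu}, $U_{\mu_\gamma}$ is irreducible and not induced.

Let $\Omega_\gamma$ be the set of $\om$ for which the value $8$ has limiting
frequency $c_\gamma3^{-\gamma}$ in $\om_0,\om_1,\ldots$. This set is Borel,
$T$-invariant and of full $\nu_\gamma$-measure. The number
$c_\gamma3^{-\gamma}=(\sum_{j\geq3}(3/j)^\gamma)^{-1}$ is strictly increasing
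in $\gamma$, so the $\Omega_\gamma$ are disjoint. By Lemma \ref{lem:orbits} the
sets $\{gP_\om\mid g\in G,\ \om\in\Omega_\gamma\}$ are disjoint too, and they
are measurable by Theorem \ref{A:borel}. Hence the $\mu_\gamma$ are mutually
singular, and the representations are inequivalent.

Let $\al_i\to0$ in $H^1$. For each $g$ we have $g^{-1}\al_i\to0$ in $H^1$. By
Proposition \ref{prop:H1} the function
$\pair{gkP_\om}{\al_i}=\pair{kP_\om}{g^{-1}\al_i}$ then tends to zero in
measure on $K\times\Omega$. Integrating over $g$ and using dominated
convergence, we see that $\pair{\cdot}{\al_i}\to0$ in $\mu_\gamma$-measure. So
$U_{\mu_\gamma}(\al_i)\to1$ strongly.

The statement about $H^{-\sigma}$ now follows from Lemma \ref{lem:gauss}, and
the one about momenta from Eq.~(\ref{eq:mu}).\eop

Thus the index $\kappa$ in Theorem \ref{thm:pos}(ii) cannot be increased, and
for $d\geq2$ no further orbit of momenta can be added in Theorem
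\ref{thm:pos}(i). By Theorem \ref{A:dirint}, $U_{\mu_\gamma}$ is not a direct
integral of irreducible induced representations either. The same supermomenta
also decide the type of the group.

\begin{prop}\label{prop:type}
The group $B$ has a factor representation which is continuous for the
$H^1$-norm and is not a multiple of an irreducible representation.
\end{prop}
\Proof
By Lemma \ref{lem:orbits} and Theorem \ref{thm:mackey}, the representations
$\Ind(P_\om,1)$ all act on $L^2(G/M)$ and are irreducible. Let $W$ be their
direct integral with respect to $\nu$. It acts on $L^2(G/M\times\Omega)$ by
\[
(W(\al)\xi)(hM,\om)=e^{i\pair{hP_\om}{\al}}\xi(hM,\om),\qquad
(W(g)\xi)(hM,\om)=\xi(g^{-1}hM,\om).
\]
Its projection-valued measure has the same null sets as $\mu_\gamma$, so $W$ is
continuous for the $H^1$-norm by the preceding proof. Put
\[
(V\xi)(hM,\om)=\xi(hu_{\om_0}M,\,T\om).
\]
This is well defined and unitary, since $u_b$ commutes with $M$, the group $G$
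is unimodular, and $T$ preserves $\nu$. By Eq.~(\ref{eq:shift}) we have
$u_{\om_0}P_{T\om}=P_\om$, so $V$ commutes with $W(B)$.

By Theorem \ref{A:dirint} the algebra $L^\infty(\Omega)$ is maximal abelian in
$W(B)'$, so it contains the centre of $W(B)'$. A function in this centre
commutes with $V$. It is therefore $T$-invariant, and hence constant. So $W$ is
a factor representation. If it were a multiple of an irreducible one, then by
Theorem \ref{A:dirint} almost all $\Ind(P_\om,1)$ would be equivalent. Almost
all $P_\om$ would then lie in one orbit, in contradiction with Lemma
\ref{lem:orbits}.\eop

Every norm of order $s\geq1$ dominates a multiple of the $H^1$-norm. Combining
Theorem \ref{thm:pos}(iii), Theorem \ref{thm:neg} and Proposition
\ref{prop:type}, we arrive at the solution of the exhaustivity problem.

\begin{thm}\label{thm:main}
Let $d\geq1$, and let $\bar A$ be the completion of $A$ in a norm of order $s$.
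The following are equivalent:
\begin{enumerate}
\item[(a)] every irreducible representation of $\bar A\rtimes G$ is induced;
\item[(b)] $\bar A\rtimes G$ is of type I;
\item[(c)] $s<1$.
\end{enumerate}
For the BMS group in the nuclear topology both (a) and (b) fail.
\end{thm}

\section{An explicit tensor product for $G=SL(2,\CC)$}\label{s6}

In four dimensions a non-induced representation can also be obtained directly
from two of McCarthy's representations. One of them describes an ordinary
massless particle. The other has zero momentum, and its little group is a
lattice.

\subsection{A supermomentum with arithmetic little group}

Let $d=2$. Identify Minkowski space with the Hermitian $2\times2$ matrices, so
that $q^0$ is half the trace and $g$ acts by $q\mapsto gqg^*$. We need the
classical fact that the operator $L=\Delta(\Delta+2)$ on $S^2$ defines a
$G$-equivariant map from $A$ to the smooth functions on $\Cone$ which are
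homogeneous of degree $-3$; see \cite[Ch.~III]{GGV} or
\cite[Definition 2.12]{BH}. On ${\cal H}_\ell$ it has the eigenvalue
$(\ell-1)\ell(\ell+1)(\ell+2)$.

Let $\Lambda\subset\Cone$ be the set of matrices $vv^*$, where $v\in\Z[i]^2$
has coprime entries. Two such vectors on the same complex line differ by a
unit, so each ray of $\Cone$ contains at most one point of $\Lambda$. Define
\begin{equation}
\pair{R}{\al}=\sum_{q\in\Lambda}(L\al)(q)=\int_{S^2}L\al\;dm_\Lambda .
\end{equation}
Here $m_\Lambda$ is the measure with mass $(q^0)^{-3}$ at the direction of each
$q\in\Lambda$. It is finite, because the Eisenstein series $\sum|v|^{-6}$ over
$\Z[i]^2\setminus\{0\}$ converges. Thus $R$ is a supermomentum, and its
momentum is zero.

\begin{lem}\label{lem:lattice}
The little group $\Gamma$ of $R$ is a lattice in $G$.
\end{lem}
\Proof
By equivariance of $L$ we have $\pair{gR}{\al}=\int L\al\,dm_{g\Lambda}$. If
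$gR=R$, then $m_{g\Lambda}-m_\Lambda$ annihilates all ${\cal H}_\ell$ with
$\ell\geq2$, so it has a smooth density. It is also atomic, and therefore zero.
A point of $\Cone$ is determined by its direction and by $q^0$, so
$g\Lambda=\Lambda$. Hence $\Gamma=\{g\mid g\Lambda=\Lambda\}$. The set
$\Lambda$ is discrete and spans Minkowski space, so $\Gamma$ is discrete. It
contains the lattice $SL(2,\Z[i])$.\eop

\subsection{The tensor product}

Let $G_\infty$ be the stabiliser of $q_\infty$, a double cover of the Euclidean
group of the plane. Its characters $\chi$ are labelled by the helicities, and
$\Ind(\delta_{q_\infty},\chi)$ is the usual massless particle, extended to $B$.

\begin{thm}\label{thm:tensor}
For every helicity $\chi$, the tensor product of the irreducible induced
representations $\Ind(\delta_{q_\infty},\chi)$ and $\Ind(R,1)$ is irreducible
and not induced. It is massless and of positive energy.
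\end{thm}
\Proof
The tensor product acts on the square integrable sections of a line bundle over
$X=\Cone\times G/\Gamma$. The group $G$ acts diagonally on $X$, and $\al\in A$
acts as multiplication by $e^{i\pair{\Phi}{\al}}$, where
\[
\Phi(q,g\Gamma)=\delta_q+gR .
\]
The momentum of $\Phi(q,g\Gamma)$ is $q$. This gives the last statement, and it
shows that the equivariant Borel map $\Phi$ is injective. By Theorems
\ref{A:minlos} and \ref{A:borel} the supertranslations therefore generate all
of $L^\infty(X)$.

So an operator in the commutant is multiplication by a function on $X$, which
by Theorem \ref{A:inv} may be taken $G$-invariant. Such a function is
determined by its restriction to $\{q_\infty\}\times G/\Gamma$, which is
constant on the double cosets $G_\infty g\Gamma$. As $G_\infty$ is closed and
not compact, Lemma \ref{lem:lattice} and Theorem \ref{A:moore} show that the
restriction is constant almost everywhere. By invariance and Fubini's theorem
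the same holds on $X$. This proves irreducibility.

The inverse image under $\Phi$ of an orbit in $A'$ is empty or a single orbit
in $X$. It is a null set, since $\dim X=9$ and $\dim G=6$. By Theorem
\ref{thm:mackey} the tensor product is not induced.\eop

\section{Conclusion}

We have determined for which of the usual topologies the little group method
gives all irreducible representations of the BMS group. It does so exactly when
the topology controls less than one derivative of a supertranslation. For
smooth supertranslations it remains complete for massive particles, and for
supermomenta in $H^{-\kappa}$. Without such a restriction it misses massless
representations of positive energy, and in four dimensions some of these occur
as two-particle representations built from induced ones. A theory of BMS
particles must therefore either restrict its supermomenta or admit strictly
ergodic measures.

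We have not attempted to classify the non-induced representations. Nor have we
treated the extensions of $B$ by superrotations, where the group acting on the
supertranslations is no longer locally compact.

\appendix
\section{Results from measure theory and ergodic theory}

For the reader's convenience we state the standard theorems to which the proofs
refer.

\begin{thm}\label{A:minlos}
{\rm(Minlos' theorem in operator form, see \cite[Ch.~IV]{GV})}\\
Let $U$ be a strongly continuous unitary representation of a real nuclear
Fr\'echet space $A$ on a separable Hilbert space. There is a unique
projection-valued measure $E$, on the $\sigma$-algebra of $A'$ generated by the
evaluations, such that $U(\al)=\int e^{i\pair{P}{\al}}dE(P)$. Its projections
generate the von Neumann algebra $U(A)''$.
\end{thm}

\begin{thm}\label{A:borel}
{\rm(Lusin and Souslin, see \cite[sections 15 and 21]{Kec})}\\
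The image of a Borel set under a Borel map between standard Borel spaces is
measurable for the completion of every Borel probability measure. If the map is
injective, then the image is Borel and the map is a Borel isomorphism onto it.
\end{thm}

Applied to $G/G_P\to A'$, this shows that every orbit is a Borel set isomorphic
to $G/G_P$.

\begin{thm}\label{A:inv}
{\rm(see \cite[Ch.~2 and Appendix B]{Zim})}\\
Let a second countable locally compact group act in a Borel way on a standard
Borel space with a $\sigma$-finite quasi-invariant measure. Then the associated
unitary representation on $L^2$ is strongly continuous. If a Borel function $f$
satisfies $f\circ g=f$ almost everywhere for each $g$, then $f$ agrees almost
everywhere with an invariant Borel function.
\end{thm}

\begin{thm}\label{A:dirint}
{\rm(see \cite[Ch.~8]{Dix})}\\
Let $W$ be a direct integral, over a standard measure space, of irreducible
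unitary representations of a countable group. Then the algebra of diagonal
operators is maximal abelian in the commutant of $W$. If $W$ is a multiple of
an irreducible representation $W_0$, then almost every component is equivalent
to $W_0$.
\end{thm}

We apply this theorem to $B$ by restricting to a countable dense subgroup,
which does not change intertwining operators.

\begin{thm}\label{A:moore}
{\rm(Moore \cite{Moore}, see also \cite[Theorem 2.2.6]{Zim})}\\
Let $\Gamma$ be a lattice in a connected noncompact simple Lie group $G$ with
finite centre. Then every closed noncompact subgroup of $G$ acts ergodically on
$G/\Gamma$.
\end{thm}

\end{document}
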